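# Sharp Bounds for Bias Due to Selection, With and Without Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Smith–VanderWeele bound on selection bias requires that the exposure be unconfounded in the source population. We remove that requirement and find the smallest valid bounding factor. It never exceeds the existing multiple-bias bound. When one unmeasured factor causes both biases, it uses the same parameters and can be smaller by an arbitrarily large factor. We next determine exactly which causal risks are compatible with given observed risks, selection probabilities, and sensitivity parameters. Even without confounding, these intervals lie strictly inside the best published ones, apart from degenerate cases. We also give the sharp bound under any limit on effect modification, of which the Smith–VanderWeele bound is the most extreme case. Finally, for effects in the selected population, we determine exactly when a proposed approximate bound is valid.

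An association observed among study participants can differ from the causal effect in the population from which they came. Building on work on confounding,<sup>1</sup> Smith and VanderWeele<sup>2</sup> bounded this discrepancy using four risk ratios that relate an unmeasured factor to selection and to the outcome. They assumed that confounding had been controlled, and left open the case in which the factor behind selection also causes other biases.

Two later contributions are closest to this article. Smith, Mathur, and VanderWeele<sup>3</sup> allowed for confounding by multiplying the separate bounding factors. Zetterstrom, Sjölander, and Waernbaum<sup>4</sup> studied sharpness in the unconfounded case and tightened the bound using the observed risks and selection probabilities. The original four parameters alone permit no smaller bounding factor.

There are nevertheless three sources of slack. A product of bounding factors can count the same variation in outcome risk twice. Each published endpoint uses a limit on imbalance in one direction only, although reporting an interval requires limits in both. And the worst case needs the exposure effect to vary as much as the other parameters allow. In this article, we remove each source of slack, and then all three together. Proofs are in the eAppendix.

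## A BOUNDING FACTOR FOR SELECTION AND CONFOUNDING

### The Setting and the Parameters

Let $A$, $Y$, and $S$ be binary indicators of exposure, outcome, and selection. Let $Y_a$ be the potential outcomes, with $Y=Y_A$. We work within a stratum of the measured covariates and write

$$e=P(A=1),\quad \pi_a=P(S=1\mid A=a),\quad p_a=P(Y=1\mid A=a,S=1),\quad \mu_a=P(Y_a=1).$$

The *bias* is $RR^{obs}/RR^{true}$, where $RR^{obs}=p_1/p_0$ and $RR^{true}=\mu_1/\mu_0$.

Let $U_c$ and $U_s$ be unmeasured variables with any finite numbers of levels. As in the multiple-bias framework,<sup>3</sup> we assume

$$Y_a\perp\!\!\!\perp A\mid U_c,\qquad Y\perp\!\!\!\perp S\mid\{A,U_s\},\tag{1}$$

together with $0<P(A=1\mid U_c)<1$, $0<\pi_a<1$, and $p_a>0$. Constant $U_c$ gives the setting of Smith and VanderWeele. We speak of a *single factor* $U$ when $U_c=U_s=U$.

Let $r_a^s$, $r_a^c$, and $r_a$ denote the risk of the outcome in the group $A=a$, given $U_s$, given $U_c$, and given both, respectively. The *spread* of a positive function is $\operatorname{sp}(f)=\max f/\min f$, taken over the levels that occur. The sensitivity parameters are upper limits, each at least 1:

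$$\operatorname{sp}(r_a^s)\le R_a^s,\qquad \operatorname{sp}(r_a^c)\le R_a^c,\qquad \operatorname{sp}(r_a)\le R_a,$$

$$\max_u\frac{P(U_s=u\mid A=a,S=s)}{P(U_s=u\mid A=a,S=1-s)}\le G_{as},\qquad \frac1{H'}\le\frac{P(U_c=u\mid A=1)}{P(U_c=u\mid A=0)}\le H\ \text{ for all }u.$$

We abbreviate $G_1=G_{11}$ and $G_0=G_{00}$. Then $R_a^s$ and $G_a$ are the parameters $RR_{UY|(A=a)}$ and $RR_{SU|(A=a)}$ of Smith and VanderWeele. Averaging cannot increase a spread, so we may take $R_a^s,R_a^c\le R_a$. For a single factor, the three coincide.

Each result imposes only the limits that appear in it. A model satisfying (1) and those limits is *admissible*. A bounding factor is *sharp* if it is the supremum of the bias over admissible models.

### The Bounding Factor

Put

$$B(x,g)=\frac{xg}{x+g-1},\qquad b_a=B(R_a^s,G_a),\qquad c_a=B(R_a^c,H).$$

The Smith–VanderWeele factor is $b_1b_0$. The multiple-bias factor<sup>3</sup> is $b_1b_0\max(c_1,c_0)$.

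### Result 1A

*Under (1),*

$$\frac{RR^{obs}}{RR^{true}}\le\max\{T_1b_0,\ b_1T_0\},$$

*where*

$$T_1=b_1B\big(\min\{R_1^c,R_1/b_1\},H\big),\qquad T_0=c_0B\big(\min\{R_0^s,R_0/c_0\},G_0\big).$$

*This factor is sharp for all parameter values. For a single factor it becomes*

$$\max\big\{B(R_1,HG_1)\,B(R_0,G_0),\ \ B(R_1,G_1)\,B(R_0,HG_0)\big\},\tag{2}$$

*which is sharp among single-factor models.*

Setting $H=1$ recovers the Smith–VanderWeele bound. Letting $R_0,R_1\to\infty$ recovers the multiple-bias bound, which is therefore sharp if the joint variation in risk is unrestricted.

For a single factor, (2) needs no additional parameter, and it is strictly below the multiple-bias factor whenever all the parameters exceed 1. Confounding multiplies one of the two selection parameters instead of contributing a third factor. If all the parameters equal a large $\theta$, then (2) is asymptotic to $\theta^2/2$ and the multiple-bias factor to $\theta^3/8$. The device of multiplying imbalance parameters inside $B$ also appears in Clark's bounds for contagion effects.<sup>5</sup>

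### A Summary Measure

For $RR^{obs}>1$, set all the parameters in a bound equal to $\theta$. The *summary measure* is the infimum of the values of $\theta$ at which an admissible model has the given $RR^{obs}$ and a true risk ratio of 1.

### Result 1B

*For a single factor, the summary measure is the unique $\theta>1$ with*

$$\frac{\theta^5}{(\theta^2+\theta-1)(2\theta-1)}=RR^{obs}.$$

This grows like $(2RR^{obs})^{1/2}$, whereas the measure derived from the product bound grows like $2(RR^{obs})^{1/3}$.

### Example: Zika Virus

Smith and VanderWeele examined an odds ratio of 73.1, with lower confidence limit 13.0, for Zika infection and microcephaly.<sup>6</sup> They treated it as a risk ratio and took access to medical care as the factor behind selection. Access to care could also be related to infection. Allowing for this, the product bound gives summary measures of 7.8 for the estimate and 4.1 for the confidence limit. Result 1B shows that 12.3 and 5.2 are required.

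## BOUNDS THAT USE FURTHER INFORMATION

### When Risks and Selection Probabilities Are Known (Results 2A and 2B)

Suppose now that $e$, $\pi_a$, and $p_a$ are given, and that finite limits on imbalance are specified in both directions. Define the pair

$$\sigma(g,g')=\left(\frac{g(g'-1)}{gg'-1},\ \frac{g'-1}{gg'-1}\right)\quad\text{if }g,g'>1,$$

and $\sigma(g,g')=(\tfrac12,\tfrac12)$ otherwise. Let

$$(\alpha_a,\beta_a)=\sigma(G_{a1},G_{a0}),\qquad (\gamma_1,\gamma_0)=\sigma(H,H'),$$

$$\bar\alpha_a=\pi_a\alpha_a+(1-\pi_a)\beta_a,\qquad \bar\gamma=e\gamma_1+(1-e)\gamma_0.$$

For a function $x$ on $\{0,1\}$, write $\langle x\rangle_t=tx(1)+(1-t)x(0)$.

### Result 2A

*Let $I_a$ be the set of values of $\langle y\rangle_{\bar\gamma}$ as $x,y:\{0,1\}\to(0,1]$ range over the solutions of*

$$\langle x\rangle_{\alpha_a}=p_a,\qquad \langle x\rangle_{\bar\alpha_a}=\langle y\rangle_{\gamma_a},$$

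$$\operatorname{sp}(x)\le R_a^s,\qquad \operatorname{sp}(y)\le R_a^c,\qquad \operatorname{sp}\big(x(0),x(1),y(0),y(1)\big)\le R_a.$$

*The set of pairs $(\mu_1,\mu_0)$ produced by admissible models with the given $e$, $\pi_a$, and $p_a$ is exactly $I_1\times I_0$. If $R_a^s=R_a^c=R_a$, single-factor models produce the whole set.*

Each $I_a$ is a closed interval whose endpoints solve linear programs in two free variables. The corners of the rectangle give attained bounds for the causal risk ratio, risk difference, and odds ratio. Without confounding, the endpoints have a short formula.

### Result 2B

*Suppose that $U_c$ is constant, so that $R_a^s=R_a$. Put $\delta_a=(1-\pi_a)(\alpha_a-\beta_a)$ and*

$$d_a(t)=\min\left\{\frac{(R_a-1)p_a}{1+(R_a-1)t},\ \frac{1-p_a}{1-t}\right\}.$$

*Then*

$$I_a=\big[\,p_a-\delta_ad_a(\alpha_a),\ \ p_a+\delta_ad_a(1-\alpha_a)\,\big].$$

*If $R_a,G_{a0},G_{a1}>1$ and $p_a<1$, both endpoints lie strictly inside*

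$$\Big[\pi_ap_a+(1-\pi_a)\frac{p_a}{B(R_a,G_{a1})},\ \ \pi_ap_a+(1-\pi_a)\min\{1,p_aB(R_a,G_{a0})\}\Big].\tag{3}$$

Interval (3) is that of Zetterstrom et al.,<sup>4</sup> and it uses exactly the same inputs. Each of its endpoints is sharp given the parameters appearing in that endpoint, but cannot be approached while the limit used for the other endpoint also holds. Two-sided limits have previously been used to obtain sharp bounds for confounding alone,<sup>7,8</sup> and related bounds exist for principal strata.<sup>9</sup>

### Example: Loss to Follow-up

Consider a hypothetical trial that retains half of each arm and observes risks of 0.13 and 0.10. Set both outcome parameters and all four selection parameters to 2. The Smith–VanderWeele bounds on the causal risk ratio are $[0.73,2.31]$, and (3) gives $[0.975,1.733]$. The exact range is $[1.04,1.625]$, which excludes the null.

### When Effect Modification Is Limited (Results 3A and 3B)

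For a single factor, $r_1(u)/r_0(u)$ is the causal risk ratio at level $u$. Suppose that

$$\operatorname{sp}(r_1/r_0)\le K.\tag{4}$$

Effect modification by an unmeasured factor was considered by Lee<sup>10</sup> in bounding confounding.

A version of (4) is also available with no assumption beyond (1). Let $F_{ab}$ be the quantile function of $r_a(U_c,U_s)$ under the distribution

$$W_{ab}(u_c,u_s)=P(u_c\mid A=b)\,P(u_s\mid u_c,A=a).$$

The condition is

$$\operatorname{sp}(F_{1b}/F_{0b})\le K\quad\text{for }b=0,1.\tag{5}$$

For a single factor, (4) implies (5). In every model, (5) holds with $K=\max(R_0,R_1)$.

Under either condition we may replace $R_a$ by $\min(R_a,KR_{1-a})$, and we assume this has been done. Put $k=\min\{K,\ KR_1/R_0,\ R_1\}$ and

$$\Psi(g_1,g_0)=\frac{k\,g_0}{\left(w+\dfrac{k-1}{g_1}\right)\left(1+\dfrac{g_0-1}{R_0w}\right)},$$

where

$$w=\operatorname{median}\left\{\frac1{B(R_1/k,\,g_1)},\ \sqrt{\frac{(k-1)(g_0-1)}{g_1R_0}},\ 1\right\}.$$

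### Result 3A

*Under (1) and (5), and in particular for a single factor satisfying (4),*

$$\frac{RR^{obs}}{RR^{true}}\le\max\{\Psi(HG_1,G_0),\ \Psi(G_1,HG_0)\}.$$

*The factor is sharp, already among single-factor models satisfying (4). If $G_0,G_1>1$, it is strictly less than (2) exactly when $K<\max(R_0,R_1)$.*

Without confounding, the factor is $\Psi(G_1,G_0)$. Thus, when selection acts in both exposure groups, the Smith–VanderWeele bound can be approached only as effect modification in the sense of (5) approaches its largest possible value.

At the other extreme, $K=1$, we have $R_0=R_1=R$ and the factor is $B(R,HG_0G_1)$. This case determines what is needed to explain an association by an exposure that has no effect at any level of $U$.

### Result 3B

*Among single-factor models with $r_1=r_0$, the summary measure is the unique $\theta>1$ with*

$$\frac{\theta^3}{\theta^2+\theta-1}=RR^{obs}\quad\text{if }A\perp\!\!\!\perp U,\qquad\qquad \frac{\theta^4}{\theta^3+\theta-1}=RR^{obs}\quad\text{if confounding is allowed.}$$

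### Example: Zika Virus Revisited

The causal diagram used for this example has $A\perp\!\!\!\perp U$, and the published summary measure is 16.6.<sup>2</sup> With all four parameters at 16.6, however, the bias cannot exceed 22.5 if the effect of infection varies at most twofold across levels of $U$. To produce 73.1 when infection has no effect at any level, the common parameter value must be about 74.1.

### When All the Information Is Combined (Result 4)

For a single factor, the preceding restrictions can be imposed together. Let $\phi_{s,t}$ be the piecewise linear function through $(0,0)$, $(s,t)$, and $(1,1)$. Define distributions on $(0,1)$ by the distribution functions

$$P_a^*=\phi_{\bar\gamma,\gamma_a},\qquad Q_1^*=\phi_{\bar\alpha_1,\alpha_1}\circ P_1^*,\qquad Q_0^*=\phi_{1-\bar\alpha_0,\,1-\alpha_0}\circ P_0^*,$$

and let $P^*$ be uniform. The breakpoints of these functions divide $(0,1)$ into at most four cells. We write $Mf$ for the mean of $f$ under a distribution $M$.

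### Result 4

*Fix $e$, $\pi_a$, $p_a$, and finite $R_a$, $G_{as}$, $H$, $H'$, and $K$. The values of $RR^{true}$ in admissible single-factor models satisfying (4) form a closed interval. Its lower endpoint is the minimum of*

$$\frac{p_1\,P^*z}{(Q_1^*z)(P^*y)}$$

*over positive functions $y,z$ on the cells such that*

$$Q_0^*y=p_0,\quad y\le1,\quad p_1z\le Q_1^*z,\quad y\le z\le Ky,\quad \operatorname{sp}(y)\le R_0,\quad \operatorname{sp}(z)\le R_1.$$

*These constraints define a polytope. The minimum lies at a vertex, or at a root of an equation of degree at most two along an edge. The upper endpoint is obtained by recoding the exposure and taking the reciprocal.*

## WHEN THE TARGET IS THE SELECTED POPULATION

Now let the target be $RR^{true}_{S=1}=P(Y_1=1\mid S=1)/P(Y_0=1\mid S=1)$. In place of (1), assume $Y_a\perp\!\!\!\perp A\mid\{S=1,U\}$ and $A\perp\!\!\!\perp U$. Let $R$ bound the spread of $P(Y=1\mid A=a,S=1,U=u)$ for both values of $a$, and let $s_a(u)=P(S=1\mid A=a,U=u)>0$.

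The bound of Smith and VanderWeele for this target involves the association between $A$ and $U$ that selection induces, which is hard to specify. As an approximation, they proposed substituting a risk ratio $J$ for selection and using $B(R,J)$.<sup>2,11</sup> We consider both of their choices, reading the second within levels of $U$:

$$\text{(i)}\ \operatorname{sp}(s_a)\le J\ \text{ for }a=0,1;\qquad\quad\text{(ii)}\ 1/J\le s_1(u)/s_0(u)\le J\ \text{ for all }u.$$

### Result 5A

*Under either (i) or (ii),*

$$\frac{RR^{obs}}{RR^{true}_{S=1}}\le\left(\frac{J\sqrt R+1}{J+\sqrt R}\right)^2,$$

*and equality can occur. For $R,J>1$, the approximation $B(R,J)$ is therefore a valid bound if and only if*

$$J\,(R-2\sqrt R)\le1.$$

*In particular, it is valid for every $J$ if and only if $R\le4$.*

Squared factors of this form are familiar in bias analysis,<sup>10,12</sup> as is bounding an induced association by an interaction.<sup>13</sup> The addition here is the exact range of validity of the approximation.

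### Result 5B

*With $m=1+\sqrt{RR^{obs}}$, the summary measure for $R$ and $J$ is $\big(m+\sqrt{m^2-4}\big)^2/4$.*

### Example: Obesity Paradox

For an observed risk ratio of 1.50 among patients with coronary disease, the approximate summary measure is 2.37.<sup>2</sup> The exact value is 2.56, so the approximation was safe. It remains safe for observed risk ratios up to about 2.50, and overstates robustness beyond that.

**TABLE.** Sharp Bounding Factors for a Single Unmeasured Factor

| Setting | Bounding factor | Summary measure $\theta$ solves $RR^{obs}=$ |
|---|---|---|
| Result 1. Selection and confounding | Expression (2) | $B(\theta,\theta)B(\theta,\theta^2)$ |
| Result 3. $K=1$, no confounding | $B(R,G_0G_1)$ | $B(\theta,\theta^2)$ |
| Result 3. $K=1$, with confounding | $B(R,HG_0G_1)$ | $B(\theta,\theta^3)$ |
| Result 5. Selected population | $\{(J\sqrt R+1)/(J+\sqrt R)\}^2$ | $(\sqrt\theta+1/\sqrt\theta-1)^2$ |

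## DISCUSSION

None of these bounds can be tightened without further information, so the choice among them depends on what is known. Results 1 and 3 can be applied to a published risk ratio. Results 2 and 4 suit cohorts and trials in which absolute risks and retention are recorded.

There are several limitations. The single-factor formulas require outcome parameters that cover all the variables involved in either bias. If the parameters describe $U_c$ and $U_s$ separately, the general form of Result 1A is the appropriate one. Result 4 is restricted to a single factor, and it gives a finite computation rather than one formula. We have also treated observed probabilities as known and have not considered misclassification.

## eAPPENDIX: PROOFS

### Three Lemmas

For $x>0$ and $g\ge1$,

$$\frac1{B(x,g)}=\frac1g+\Big(1-\frac1g\Big)\frac1x.\tag{A1}$$

Hence $B$ is nondecreasing in $x$, strictly so if $g>1$. Also $1\le B(x,g)\le x$ for $x\ge1$, and

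$$B(x,g)\,B\big(x/B(x,g),h\big)=B(x,gh).\tag{A2}$$

Inequalities between distributions are pointwise. The first lemma is the inequality underlying the bound of Ding and VanderWeele.<sup>1</sup>

**Lemma 1.** *If $M\le gN$ and $f>0$, then $Nf\ge Mf/g+(1-1/g)\min f$. In particular, $Mf\le B(R,g)Nf$ if $\operatorname{sp}(f)\le R$.*

*Proof.* The measure $N-M/g$ is nonnegative and has mass $1-1/g$. For the second claim, use $\min f\ge Mf/R$ and (A1). ∎

The second lemma is a standard representation, used for example in differential privacy.<sup>14</sup>

**Lemma 2.** *Suppose $M\le gN$ and $N\le g'M$, and let $(\alpha,\beta)=\sigma(g,g')$. There are distributions $D_1,D_0$ on the same levels with*

$$M=\alpha D_1+(1-\alpha)D_0,\qquad N=\beta D_1+(1-\beta)D_0.$$

*If $g,g'>1$, then $\alpha=g\beta$ and $1-\beta=g'(1-\alpha)$.*

*Proof.* If $g$ or $g'$ is 1, then $M=N$, and we take $D_1=D_0=M$. Otherwise take $D_1=(g'M-N)/(g'-1)$ and $D_0=(gN-M)/(g-1)$ and substitute. ∎

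**Lemma 3.** *Let $U_c,U_s$ be binary. Prescribe values in $(0,1)$ for $e$, $\pi_a$, $P(U_c=1\mid A=a)$, and $P(U_s=1\mid A=a,S=s)$. Suppose $x_a,y_a:\{0,1\}\to(0,1]$ satisfy*

$$E[x_a(U_s)\mid A=a]=E[y_a(U_c)\mid A=a].$$

*Let $l_a$ and $h_a$ be the smallest and largest of their four values. Then some model satisfying (1) has the prescribed probabilities, $r_a^s=x_a$, $r_a^c=y_a$, and $l_a\le r_a\le h_a$. It also has a single factor with the same imbalance ratios and with risks in $[l_a,h_a]$.*

*Proof.* Each draw below uses fresh randomness. Draw $(A,U_c)$ from its prescribed distribution. For each $a$, draw $V_a\in\{l_a,h_a\}$ from $U_c$ alone, with $E[V_a\mid U_c]=y_a(U_c)$.

For each $a$, consider also an auxiliary pair $(Z,V)$. Here $Z$ has the prescribed distribution of $U_s$ given $A=a$, and $V\in\{l_a,h_a\}$ has $E[V\mid Z]=x_a(Z)$. A distribution on two given points is determined by its mean, so $V$ has the distribution of $V_a$ given $A=a$.

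Draw $Z_a$ from $V_a$ using the conditional distribution of $Z$ given $V$. Draw $Y_a$ as a Bernoulli variable with mean $V_a$. Set $U_s=Z_A$ and $Y=Y_A$, and draw $S$ from its prescribed distribution given $(A,U_s)$.

Both independences in (1) hold by construction. Given $A=a$, the pair $(U_s,V_a)$ is distributed as $(Z,V)$. Each risk is a conditional mean of $V_a$, which gives the claims about risks.

Finally, $U=(U_c,Z_0,Z_1)$ satisfies both parts of (1). Its imbalance ratios equal those of $U_c$ and $U_s$, because $A\perp\!\!\!\perp U\mid U_c$ and $S\perp\!\!\!\perp U\mid\{A,U_s\}$. ∎

### Proof of Result 1A

*The bound.* Let $q_a=P(Y=1\mid A=a)$ and $v_a=P(Y_a=1\mid A=1-a)$. Then $\mu_1=eq_1+(1-e)v_1$ and $\mu_0=ev_0+(1-e)q_0$. As in Ding and VanderWeele,<sup>1</sup> $RR^{true}$ is therefore at least the smaller of $v_1/q_0$ and $q_1/v_0$. Hence

$$\frac{RR^{obs}}{RR^{true}}\le\max\left\{\frac{p_1}{v_1}\frac{q_0}{p_0},\ \frac{p_1}{q_1}\frac{v_0}{p_0}\right\}.\tag{A3}$$

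Mixing over $S$ gives

$$P(u_s\mid A=1,S=1)\le G_1P(u_s\mid A=1),\qquad P(u_s\mid A=0)\le G_0P(u_s\mid A=0,S=1).\tag{A4}$$

By (1), $p_a$ is the mean of $r_a^s$ given $A=a,S=1$, and $v_a$ is the mean of $r_a^c$ given $A=1-a$. Both functions have mean $q_a$ given $A=a$. Lemma 1 yields

$$p_1\le b_1q_1,\qquad q_0\le b_0p_0,\qquad v_0\le c_0q_0.$$

Now $\min r_1^c\ge q_1/R_1^c\ge p_1/(b_1R_1^c)$. Also $\min r_1^c\ge p_1/R_1$, because $p_1$ and each value of $r_1^c$ are averages of $r_1$. By Lemma 1 and (A1),

$$v_1\ge\frac{q_1}H+\Big(1-\frac1H\Big)\min r_1^c\ \ge\ \frac{p_1}{b_1}\left[\frac1H+\frac{1-1/H}{\min\{R_1^c,R_1/b_1\}}\right]=\frac{p_1}{T_1}.$$

In the same way, $\min r_0^s\ge\max\{v_0/(c_0R_0^s),\,v_0/R_0\}$, so

$$p_0\ge\frac{q_0}{G_0}+\Big(1-\frac1{G_0}\Big)\min r_0^s\ge\frac{v_0}{T_0}.$$

Substitution in (A3) proves the bound, and (A2) gives (2).

*Sharpness.* Apply Lemma 3 with $\pi_a=\varepsilon$ and

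$$P(U_c=1\mid A=1)=1-\varepsilon,\qquad P(U_c=1\mid A=0)=(1-\varepsilon)/H,$$

$$P(U_s=1\mid A=a,S=a)=1-\varepsilon,\qquad P(U_s=1\mid A=a,S=1-a)=(1-\varepsilon)/G_a.$$

The limits $H,G_0,G_1$ hold. Choose $x_a,y_a$ to have a small fixed mean $q$ given $A=a$, with ratios $x_a(1)/x_a(0)=\xi_a\ge1$ and $y_a(1)/y_a(0)=\eta_a\ge1$. As $\varepsilon\to0$,

$$p_1\to qB(\xi_1,G_1),\quad v_1\to\frac q{B(\eta_1,H)},\quad p_0\to\frac q{B(\xi_0,G_0)},\quad v_0\to qB(\eta_0,H),$$

$$h_1/l_1\to\max\{\xi_1,\ \eta_1B(\xi_1,G_1)\},\qquad h_0/l_0\to\max\{\eta_0,\ \xi_0B(\eta_0,H)\}.$$

Take $\xi_1=R_1^s$ and make one of two choices.

- With $\eta_1=\min\{R_1^c,R_1/b_1\}$, $\xi_0=R_0^s$, $\eta_0=1$, and $e=\varepsilon$, the bias tends to $T_1b_0$.
- With $\eta_1=1$, $\eta_0=R_0^c$, $\xi_0=\min\{R_0^s,R_0/c_0\}$, and $e=1-\varepsilon$, it tends to $b_1T_0$.

In both cases $\lim h_a/l_a\le R_a$. To meet this constraint before passing to the limit, replace each $\xi_a,\eta_a$ by its $\lambda$th power, where $0<\lambda<1$. Then $\lim h_a/l_a<R_a$, unless $R_a=1$, in which case the risks in that group are constant. The models are thus admissible for small $\varepsilon$. Let $\varepsilon\to0$ and then $\lambda\to1$. The last assertion of Lemma 3 gives sharpness for a single factor. ∎

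### Proof of Result 1B

The left side of the equation is $B(\theta,\theta)B(\theta,\theta^2)$, which increases strictly from 1 to infinity. By Result 1A, no $\theta$ below the root suffices.

For any larger $\theta$, sharpness gives an admissible model with bias above the required value. Mixing each $r_a$ with a constant preserves admissibility and moves the bias continuously to 1, so the required bias occurs. Scaling down the risks in one exposure group then makes $RR^{true}=1$ without changing the bias. ∎

### Proof of Result 2A

In an admissible model, apply Lemma 2 to the distributions of $U_s$ among the selected and the unselected with $A=a$, and put $x(j)=D_jr_a^s$. Apply it again to the distributions of $U_c$ given $A=1$ and $A=0$, obtaining $D_j'$, and put $y(j)=D_j'r_a^c$. Then

$$\langle x\rangle_{\alpha_a}=p_a,\qquad \langle x\rangle_{\bar\alpha_a}=q_a=\langle y\rangle_{\gamma_a},\qquad \langle y\rangle_{\bar\gamma}=\mu_a.$$

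The spread constraints survive averaging, so $\mu_a\in I_a$.

Conversely, take any solution for each value of $a$. Apply Lemma 3 with $P(U_c=1\mid A=a)=\gamma_a$, $P(U_s=1\mid A=a,S=1)=\alpha_a$, and $P(U_s=1\mid A=a,S=0)=\beta_a$. By the last sentence of Lemma 2, the imbalance limits hold in both directions. The resulting model is admissible and has the required $p_a$ and $\mu_a$. Lemma 3 also gives the single-factor assertion. ∎

### Proof of Result 2B

Drop the subscript $a$. Here $\gamma_1=\gamma_0$ and $y$ is constant, so $\mu=\langle x\rangle_{\bar\alpha}$. With $\Delta=x(1)-x(0)$,

$$x(1)=p+(1-\alpha)\Delta,\qquad x(0)=p-\alpha\Delta,\qquad \mu=p-\delta\Delta.$$

For $\Delta\ge0$, the constraints $x(1)\le Rx(0)$ and $x(1)\le1$ amount to $\Delta\le d(\alpha)$. For $\Delta\le0$, the corresponding constraints amount to $-\Delta\le d(1-\alpha)$. This gives the interval.

For the comparison with (3), write $g=G_{a1}$ and $g'=G_{a0}$. Since $\alpha-\beta=(1-1/g)\alpha$ and $\alpha<1$,

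$$(\alpha-\beta)d(\alpha)<(1-1/g)(1-1/R)\,p=p-p/B(R,g).$$

Next let $t=1-\alpha$, so that $t<1/g'$ and $\alpha-\beta=(g'-1)t$. The function $(g'-1)\,t\,d(t)$ is strictly increasing in $t$, and at $t=1/g'$ it equals $\min\{1,pB(R,g')\}-p$. Multiplying these two comparisons by $1-\pi$ proves the strict inclusions. ∎

### Proof of Results 3A and 3B

*Step 1: an inequality.* Suppose $Q_1\le g_1M$ and $M\le g_0Q_0$ are distributions on a common finite set. Suppose $\operatorname{sp}(f_a)\le R_a$ and $\operatorname{sp}(f_1/f_0)\le K$. We claim that

$$\frac{Q_1f_1}{Mf_1}\cdot\frac{Mf_0}{Q_0f_0}\le\Psi(g_1,g_0).\tag{A5}$$

Write $M=Q_1/g_1+(1-1/g_1)D$ for a distribution $D$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the means of $(f_1,f_0)$ under $Q_1$ and $D$. Let $(x_3,y_3)$ be its value at a point minimizing $f_0$. Averaging preserves all three spread constraints, so these three pairs satisfy them. With $t=x_1/x_2\le R_1$,

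$$\frac{y_2}{y_3}\le R_0,\qquad \frac{y_2}{y_3}\le\frac Kt\,\frac{y_1}{y_3}\le\frac{KR_0}t,\qquad \frac{y_2}{y_3}\le K\frac{x_2}{x_3}\le\frac{KR_1}t.$$

Hence $y_2/y_3\le R_0k/\tau$, where $\tau=\max(t,k)\in[k,R_1]$.

Put $\omega=1/B(\tau/k,g_1)$. Since $y_1\le R_0y_3$, we obtain $Mf_0\le R_0\omega y_3$. By Lemma 1, the second ratio in (A5) is at most $B(R_0\omega,g_0)$. The first equals $B(t,g_1)\le B(\tau,g_1)$. By (A1), their product is at most

$$B(\tau,g_1)\,B(R_0\omega,g_0)=\frac{kg_0}{\big(\omega+\frac{k-1}{g_1}\big)\big(1+\frac{g_0-1}{R_0\omega}\big)}.\tag{A6}$$

As $\tau$ ranges over $[k,R_1]$, $\omega$ ranges over $[1/B(R_1/k,g_1),1]$. The denominator is a constant plus $\omega+(k-1)(g_0-1)/(g_1R_0\omega)$, so on that interval it is smallest at $\omega=w$. This proves (A5).

*Step 2: the bound.* Let $\tilde Q_a(u_c,u_s)=P(u_s\mid A=a,S=1)P(u_c\mid u_s,A=a)$. By (1), $\tilde Q_ar_a=p_a$ and $W_{ab}r_a=P(Y_a=1\mid A=b)$. By (A4) and the definition of $H$,

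$$\tilde Q_1\le G_1W_{11}\le HG_1W_{10},\qquad W_{01}\le HW_{00}\le HG_0\tilde Q_0.$$

Fix $b$. For each $a$, represent the levels occurring in group $a$ by consecutive subintervals of $(0,1)$, in increasing order of $r_a$, with lengths given by $W_{ab}$. These lengths are positive by the positivity assumption. Spread the $\tilde Q_a$ mass of each level uniformly over its interval.

Both $W_{1b}$ and $W_{0b}$ are now the uniform distribution, and $r_a$ has become $F_{ab}$. Apply (A5) on the common refinement of the two partitions. For $b=0$, it bounds the first term of (A3) by $\Psi(HG_1,G_0)$. For $b=1$, it bounds the second by $\Psi(G_1,HG_0)$.

For a single factor, $W_{1b}=W_{0b}$, and inequalities $\kappa r_0\le r_1\le K\kappa r_0$ pass to quantile functions. Thus (4) implies (5). In general, for $s<t$ each ratio $F_{ab}(t)/F_{ab}(s)$ lies in $[1,R_a]$, so (5) always holds with $K=\max(R_0,R_1)$.

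*Step 3: sharpness.* Choose $\tau\in[k,R_1]$ with $\omega=w$. On three levels, put

$$r_1=(1,\,1/\tau,\,1/R_1),\qquad r_0=(1,\,k/\tau,\,1/R_0),$$

$$Q_1=(1,0,0),\qquad M=(1/g_1,\,1-1/g_1,\,0),\qquad Q_0=M/g_0+(1-1/g_0)(0,0,1).$$

The normalization of $R_0,R_1$ ensures that $k\ge\max(1,R_1/R_0)$, so $\operatorname{sp}(r_a)\le R_a$. The ratio $r_1/r_0=(1,1/k,R_0/R_1)$ has spread $k\max(1,R_0/R_1)\le K$. Equality holds in (A5) with $f_a=r_a$.

It remains to choose the distributions $P_a$ of $U$ given $A=a$.

- If $(g_1,g_0)=(HG_1,G_0)$, take $P_0=M$ and $P_1=(1/G_1,1-1/G_1,0)$, and let $e\to0$.
- If $(g_1,g_0)=(G_1,HG_0)$, take $P_1=M$ and $P_0=M/H+(1-1/H)(0,0,1)$, and let $e\to1$.

In both cases $Q_1\le G_1P_1$, $P_1\le HP_0$, and $P_0\le G_0Q_0$. Mix each of $P_0,P_1,Q_0,Q_1$ with the uniform distribution, giving the latter weight $\varepsilon$. The inequalities persist, and they become strict wherever the parameter exceeds 1.

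In group $a$, give the selected the distribution $Q_a$ and the unselected the distribution $(P_a-\pi_aQ_a)/(1-\pi_a)$. For small $\pi_a$, the latter is a distribution and the limit $G_a$ holds. (If $G_a=1$, then $Q_a=P_a$ and the two distributions coincide.) Draw $Y_a$ from $U$ with risk $r_a$. Letting $\pi_a\to0$ and then $\varepsilon\to0$ proves sharpness.

*Step 4: comparison.* If $K\ge\max(R_0,R_1)$, then $k=R_1$ and (A6) equals $B(R_1,g_1)B(R_0,g_0)$. Otherwise $k<R_1$. For $g_0,g_1>1$, every $\tau\in[k,R_1]$ then has $\tau<R_1$ or $\omega<1$, and the maximum of (A6) is strictly smaller.

If $K=1$, then $k=1$ and $w=1/B(R,g_1)$, so $\Psi=B(R,g_0g_1)$ by (A2). The models of Step 3 then have $r_1=r_0$. Result 3B follows as Result 1B did, mixing both risk functions with the same constant. ∎

### Proof of Result 4

*Feasible points give models.* Let $U$ be the cell, with distribution $P_a^*$ given $A=a$ and $Q_a^*$ given $A=a,S=1$. Then $eP_1^*+(1-e)P_0^*=P^*$. The exposure imbalance ratios are $\gamma_1/\gamma_0$ and $(1-\gamma_1)/(1-\gamma_0)$.

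The unselected have distribution $(P_a^*-\pi_aQ_a^*)/(1-\pi_a)$, so the ratios of selected to unselected probabilities are $\alpha_a/\beta_a$ and $(1-\alpha_a)/(1-\beta_a)$. All the imbalance limits therefore hold.

The risks $r_0=y$ and $r_1=p_1z/Q_1^*z$ complete an admissible model with the given data, and its $RR^{true}$ is the stated objective. Every admissible pair of risks on the cells that matches the data has this form, with $z=r_1/\min(r_1/r_0)$.

*No model gives a smaller value.* Take any admissible model. Let $\bar P$, $P_a$, and $Q_a$ be the distributions of $U$ overall, given $A=a$, and given $A=a,S=1$. Let $\kappa=\min(r_1/r_0)$.

For any set $E$ of levels, Lemma 2 places the point $(\bar P(E),P_a(E))$ in the parallelogram with vertices $(0,0)$, $(\bar\gamma,\gamma_a)$, $(1-\bar\gamma,1-\gamma_a)$, and $(1,1)$. It likewise places $(P_a(E),Q_a(E))$ in the parallelogram determined by $(\bar\alpha_a,\alpha_a)$. Because $\gamma_0\le\bar\gamma\le\gamma_1$ and $\bar\alpha_a\le\alpha_a$, composing the upper boundaries for $a=1$ and the lower boundaries for $a=0$ gives

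$$Q_1(E)\le Q_1^*\big((0,\bar P(E))\big),\qquad Q_0(E)\ge Q_0^*\big((0,\bar P(E))\big).\tag{A7}$$

Let $f_a$ be the nonincreasing function on $(0,1)$ with the same distribution as $r_a$ under $\bar P$. Integrating (A7) over the sets $\{r_a>t\}$ gives

$$Q_1^*f_1\ge p_1,\qquad Q_0^*f_0\le p_0,\qquad\text{while}\quad P^*f_a=\mu_a.$$

Moreover, $f_a\le1$, $\operatorname{sp}(f_a)\le R_a$, and $\kappa f_0\le f_1\le K\kappa f_0$. Replace $f_a$ by its average on each cell. This preserves all of these statements, since the densities are constant on cells.

By continuity, there is $c\in[0,p_0]$ such that $f_0'=\max(f_0,c)$ satisfies $Q_0^*f_0'=p_0$. Put $f_1'=\max(f_1,\kappa c)$. The spreads do not increase, and $\kappa f_0'\le f_1'\le K\kappa f_0'$. Both functions are at most 1, since $\kappa c\le\kappa\max r_0\le\max r_1$.

Furthermore, $f_1'-f_1\le\kappa(f_0'-f_0)$ and $\kappa\le\mu_1/\mu_0$. It follows that $P^*f_1'/P^*f_0'\le\mu_1/\mu_0$. Finally, multiply $f_1'$ by $p_1/Q_1^*f_1'\le1$. The result is an admissible pair on the cells that matches the data and has a risk ratio no greater than that of the original model.

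*Location of the minimum.* The constraints are linear and imply $p_0/R_0\le y\le z\le K$. They hold at $y=z=p_0$, so they define a nonempty compact polytope.

Fix $P^*y$ at its value at a minimizer. On that slice the objective is a ratio of positive linear functions, so it is minimized at a vertex of the slice. Such a point is a vertex of the polytope or lies on one of its edges. Along an edge, the objective is a linear function divided by a polynomial of degree at most two. The numerator of its derivative therefore has degree at most two.

*Intermediate values.* In any admissible model and for $0\le t\le1$, put $y_t=(1-t)r_0+tp_0$ and $z_t=(1-t)r_1+t\kappa p_0$. Use the risks $y_t$ and $p_1z_t/Q_1z_t$. The latter is a convex combination of $r_1$ and the constant $p_1$, and $\kappa y_t\le z_t\le K\kappa y_t$. These risks are thus admissible and match the data. They connect the original $RR^{true}$ continuously to $p_1/p_0$, so the attainable values form an interval. ∎

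### Proof of Results 5A and 5B

Let $Q_a$ be the distribution of $U$ given $A=a,S=1$, and let $f_a(u)=P(Y=1\mid A=a,S=1,U=u)$. The argument for (A3), applied within $S=1$, bounds the bias by $\max_aQ_1f_a/Q_0f_a$.

Since $A\perp\!\!\!\perp U$, the ratio $Q_1/Q_0$ is proportional to $s_1/s_0$, whose spread is at most $J^2$ under either (i) or (ii). Apply Lemma 2 with $g=\max Q_1/Q_0$ and $g'=\max Q_0/Q_1$. If $o=\beta/(1-\beta)$, then $o\le\alpha/(1-\alpha)\le J^2o$. Also $D_1f_a\le R\,D_0f_a$. Therefore

$$\frac{Q_1f_a}{Q_0f_a}\le\frac{1+(R-1)\alpha}{1+(R-1)\beta}\le\frac{(1+RJ^2o)(1+o)}{(1+J^2o)(1+Ro)}=1+\frac{(R-1)(J^2-1)}{J^2+R+1/o+RJ^2o}.$$

As $1/o+RJ^2o\ge2J\sqrt R$, this is at most $1+(R-1)(J^2-1)/(J+\sqrt R)^2$, which is the stated factor.

For equality, let $U$ be binary with odds $1/\sqrt R$ of $U=1$. Listing level 1 first, take $s_1=c(J,1)$, $s_0=c(1,J)$, and $f_1=f_0=c(R,1)$ for a small $c>0$. Both (i) and (ii) hold, and the true risk ratio is 1.

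Since $B(R,J)=1+(R-1)(J-1)/(R+J-1)$, the approximation is valid exactly when $(J+1)(R+J-1)\le(J+\sqrt R)^2$. This simplifies to $J(R-2\sqrt R)\le1$.

At $R=J=\theta$, the sharp factor is $(\sqrt\theta+1/\sqrt\theta-1)^2$. Setting it equal to $RR^{obs}$ gives Result 5B. The boundary $\theta(\theta-2\sqrt\theta)=1$ occurs at $\theta\approx4.44$, where the factor is about 2.50. ∎
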